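\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eff}{\mathrm{eff}}

\begin{document}
\begin{center}
{\Large\bf The conformal anomaly does not prevent finite-time singularities in $f(R,T)$ gravity\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study flat cosmologies in $f(R,T)=R+2g(T)$ gravity with the full backreaction of the conformal anomaly, for any value of its $\Box R$ coefficient. The function $g$ is general. We require that the effective fluid have positive density and non-negative trace, and that it lead classically to a Big Rip, a Little Rip or a singularity at finite scale factor. We prove that almost every expanding solution ends after a finite proper time. Every one does if the density diverges as the scale factor goes to zero, as happens with any amount of radiation. When the anomaly stops a rip, it therefore generically produces a Big Crunch. This holds also in the regime known as an oscillating universe: its infinitely many bounces accumulate in finite time. Without radiation, the ratio of the scale factors at successive bounces tends to a constant that depends only on the anomaly coefficients.
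\end{abstract}

Pacs numbers: 04.50.Kd, 04.62.+v, 04.20.Dw, 95.36.+x

\section{Introduction}

If the present acceleration is driven by phantom energy, the universe may end in a Big Rip \cite{ckw}, in one of the milder finite-time singularities classified in \cite{not}, or in a Little Rip at infinite time \cite{little}. Modified gravity produces the same endings. The curvature grows as they are approached, and it has long been suggested that the conformal anomaly of quantum fields may prevent them \cite{no,not}; see \cite{review} for a review.

Houndjo, Batista, Campos and Piattella \cite{hbcp} raised this question in the $f(R,T)$ theory of Harko \textit{et al.} \cite{harko}. They considered $f=R+2g(T)$ and $H=h(t_s-t)^{-\alpha}$, and set the $\Box R$ part of the anomaly to zero. By comparing the sizes of terms on the classical solution, they concluded that the Big Rip and the Big Freeze may be avoided. Sudden singularities in $f(R,T)$ gravity were later studied, without the anomaly, in \cite{grl}.

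The closest results on the actual backreaction come from general relativity. There are two anomaly coefficients, which we call $\beta>0$ (Gauss-Bonnet term) and $\kappa$ ($\Box R$ term). Carlson \textit{et al.} \cite{carlson} treated general dark energy fluids. They showed that the Big Rip survives for $\kappa<0$, and that for $\kappa>0$ it is avoided in the sense that the expansion turns into a contraction. Haro, Amor\'os and Elizalde \cite{hae,hae2} followed the contraction for a phantom fluid with constant $p/\rho$, and in \cite{hae3} for one model with a sudden singularity. For constant $p/\rho$ they found that almost all solutions become singular when $\beta\le3\kappa$. For $\beta>3\kappa$ they found instead an oscillating universe, which bounces infinitely often. The same threshold occurs in early work on radiation-filled universes \cite{fhh,anderson}. Anderson \cite{anderson} found there both a nonsingular bounce and singular solutions, some with repeated bounces.

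In this paper we determine the fate of the solutions for all $\beta>0$ and all $\kappa$, with no prescribed equation of state. Our main new result is that the oscillating regime is singular too, so that no choice of the coefficients gives a generic escape. We also prove, for a general fluid, the alternative between finitely and infinitely many bounces. We show that radiation or dust eliminates all exceptional solutions, and we compute the limiting contraction per cycle. The proofs use two functions on phase space: a charge $Q$ that always decreases, and a function $S$ that measures the drift of the scale factor across the oscillations.

The paper is organized as follows. Sec.~2 reduces the theory to an effective fluid and lists our hypotheses. Sec.~3 gives explicit models for every $\alpha>0$. In Sec.~4 we include the anomaly and prove the theorems. Sec.~5 contains the conclusions.

\section{$f(R,T)$-gravity as an effective fluid}

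We use the metric $ds^2=dt^2-a^2d\mathbf{x}^2$, units $8\pi G_N=1$, and the notation $\sigma=\ln a$. For $f=R+2g(T)$ and a perfect fluid with $T=\rho-3p$, the field equations of \cite{harko,hbcp} are
\begin{align}
3H^2&=\rho_{\eff}\equiv\rho+2(\rho+p)g_T+g\,,\label{f1}\\
-2\dot H-3H^2&=p_{\eff}\equiv p-g\,.\label{f2}
\end{align}
The Bianchi identity gives $\dot\rho_{\eff}+3H(\rho_{\eff}+p_{\eff})=0$. This remains true when a conserved quantum stress tensor is added to the right-hand sides.

Let $p=\omega\rho$. On any interval of $\rho$ where $d\rho_{\eff}/d\rho$ and $\rho_{\eff}+p_{\eff}$ do not vanish, the relation
\begin{equation}
d\sigma=-\frac{d\rho_{\eff}}{3(\rho_{\eff}+p_{\eff})}\label{cons}
\end{equation}
determines $\rho_{\eff}$ as a function of $a$. This function is the same with and without the anomaly. The law $\rho\propto a^{-3(1+\omega)}$ used in \cite{hbcp} agrees with (\ref{cons}) only if $(1-\omega)g_T+2(1+\omega)Tg_{TT}=0$ (see \cite{alv}), so we do not assume it.

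The quantum fields may also carry a radiation density $\rho_ra^{-4}$, with constant $\rho_r\ge0$. We define
\begin{equation}
\epsilon(a)=\rho_{\eff}(a)+\frac{\rho_r}{a^4}\,,\qquad W=\frac{a^4\epsilon}{3}\,.
\end{equation}
Then $W_\sigma=a^4T_{\eff}/3$, where $T_{\eff}=\rho_{\eff}-3p_{\eff}$ and the subscript $\sigma$ denotes a derivative. We suppose that $\epsilon$ is of class $C^2$ on $0<a<a_s\le\infty$, write $\sigma_s=\ln a_s$, and assume:
\begin{itemize}
\item[(A1)] $\epsilon>0$ and $T_{\eff}\ge0$, so that $W$ is positive and non-decreasing.
\item[(A2)] Either $a_s<\infty$, or $a_s=\infty$ and $\epsilon\to\infty$ as $a\to\infty$.
\item[(A3)] As $a\to0$, $\epsilon$ either tends to infinity or stays bounded.
\end{itemize}
Condition (A1) holds for every phantom fluid of positive density, and for its mixtures with dust, radiation and a positive cosmological constant. Condition (A2) covers the Big Rip, the Little Rip and the singularities at finite $a_s$. Condition (A3) is automatic if $\rho_{\eff}$ is positive and monotone. The theory enters below only through $\epsilon(a)$, so the results apply equally to general relativity.

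We call the classical singularity \emph{strong} if $a_s=\infty$, or if $a_s<\infty$ and
\begin{equation}
\int^{\sigma_s}(\sigma_s-\sigma)\,\epsilon\,d\sigma=\infty\,.\label{strong}
\end{equation}
In both cases $W\to\infty$ and $\epsilon\to\infty$ as $a\to a_s$.

\section{Big Rip and Big Freeze models in $R+2g(T)$ gravity}

We now show that each law $H\sim h(t_s-t)^{-\alpha}$ with $\alpha>0$ is realised by ordinary dust in a model that satisfies (A1)--(A3). Put $p=0$ and $g=-T/3+\chi(T)$. Then
\begin{equation}
\rho_{\eff}=\chi+2\rho\chi_T\,,\qquad D\equiv-(\rho_{\eff}+p_{\eff})=-2\rho\chi_T-\frac\rho3\,,
\end{equation}
and the classical equations give $2\dot H=D$.

In each model below, $D>0$ on an interval $0<\rho<\rho_*$ and $D(\rho_*)=0$. On $0<\rho\le\rho_*$ we have $\rho_{\eff}>0$ and $d\rho_{\eff}/d\rho<0$. By (\ref{cons}), $a\to0$ as $\rho\to\rho_*$. Also $\rho_{\eff}\to\infty$ as $\rho\to0$. Hence (A1)--(A3) hold. The constants $A$, $B$ and $T_0$ are positive.

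\subsection{The case $\alpha=1$}
Take $\chi=AT^{-m}$ with $0<m<1/2$. Then
\[
\rho_{\eff}=A(1-2m)\rho^{-m},\qquad D=2mA\rho^{-m}-\rho/3\,.
\]
As $\rho\to0$ we have $\dot H\sim3mH^2/(1-2m)$. This is a Big Rip with $h=(1-2m)/(3m)$.

\subsection{The case $\alpha>1$}
Take $\chi=AL^j$, where $L=\ln(T_0/T)$, $j=2\alpha/(\alpha-1)$ and $3A(2j)^j<T_0e^{-2j}$. Then
\[
\rho_{\eff}=AL^{j-1}(L-2j),\qquad D=2jAL^{j-1}-\rho/3\,,
\]
and $D$ vanishes at a value $L>2j$. Asymptotically $\dot H\propto H^{1+1/\alpha}$, which is a Big Rip with exponent $\alpha$.

\subsection{The case $0<\alpha<1$}
Take $\chi=AT^{-m}+BT^{-1/2}$ with $m=\alpha/(1+\alpha)$. Then
\[
\rho_{\eff}=A(1-2m)\rho^{-m},\qquad D=2mA\rho^{-m}+B\rho^{-1/2}-\rho/3\,.
\]
Again $\dot H\propto H^{1+1/\alpha}$ asymptotically. Now $a_s$ is finite and $\rho_{\eff}\propto(\sigma_s-\sigma)^{-2\alpha/(1-\alpha)}$ near it. This is a Big Freeze, and it is strong exactly when $\alpha\ge1/2$.

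\section{Quantum effects near and beyond the classical singularity}

The anomaly is $T_A=b(F+\frac23\Box R)+b'G+b''\Box R$, where $F$ is the squared Weyl tensor and $G$ the Gauss-Bonnet invariant \cite{bd}. In the conventions of \cite{hbcp}, $R=-6(\dot H+2H^2)$, and for our metric
\begin{equation}
T_A=6\kappa(\dddot H+7H\ddot H+4\dot H^2+12H^2\dot H)+12\beta H^2(\dot H+H^2)\,,
\end{equation}
with $\beta=2b'$ and $\kappa=-(\frac23b+b'')$. Ordinary fields give $\beta>0$, which we assume throughout. A local $R^2$ term shifts $\kappa$, so we leave it arbitrary. The choice made in \cite{hbcp} is $\kappa=0$, and Starobinsky inflation \cite{star} needs $\kappa<0$. The parameters $(\alpha,\beta)$ of \cite{hae} are our $(\kappa,-\beta)$.

Conservation of the quantum stress tensor fixes its energy density up to the term $\rho_ra^{-4}$. The Friedmann equation becomes
\begin{equation}
3H^2=\epsilon(a)+3\beta H^4+3\kappa(2H\ddot H-\dot H^2+6H^2\dot H)\,.\label{fr}
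\end{equation}
By a \emph{solution} we mean a maximal solution, with $0<a<a_s$, of (\ref{fr}) and of the trace equation $6(\dot H+2H^2)=T_{\eff}+T_A$. The trace equation follows from (\ref{fr}) wherever $H\neq0$. The \emph{lifetime} of a solution is the proper time that remains in its future. ``Measure zero'' refers to the initial data $(a,H,\dot H)$ with $H\ne0$. A \emph{bounce} is a minimum of $a$, and a \emph{turnaround} is a maximum.

\begin{theorem}\label{t1}
Assume (A1)--(A3).
\begin{itemize}
\item[(i)] If $\kappa\le0$, every expanding solution has finite lifetime.
\item[(ii)] If $\kappa>0$, the solutions of infinite lifetime form a set of measure zero. This set is empty if $\epsilon\to\infty$ as $a\to0$. Every solution of finite lifetime ends with $a\to a_s<\infty$ or with $a\to0$. If the classical singularity is strong, only $a\to0$ occurs.
\item[(iii)] For any $\kappa$, no solution exists for all $t\in\mathbb R$.
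\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
Assume (A1)--(A3), $\kappa>0$, and that the classical singularity is strong.
\begin{itemize}
\item[(i)] If $\beta\le3\kappa$, every solution has at most one bounce.
\item[(ii)] If $\beta>3\kappa$, every solution outside a set of measure zero has infinitely many bounces, at times $t_n$ that increase to a finite $t_c$. The excluded set is empty if $\epsilon\to\infty$ as $a\to0$. For some $C,\delta>0$ depending on the solution,
\[
a(t_n)\le Ce^{-\delta n},\qquad t_c-t_n\le Ce^{-\delta n},
\]
and $a\to0$ as $t\to t_c$. If moreover $a^4\epsilon\to0$ as $a\to0$, then
\begin{equation}
\lim_{n\to\infty}\frac{a(t_{n+1})}{a(t_n)}=\exp\left(-2\pi\sqrt{\frac{\kappa}{3(\beta-3\kappa)}}\,\right).\label{ratio}
\end{equation}
\end{itemize}
\end{theorem}

When $a\to0$ in finite time, $H$ is unbounded. So is the Kretschmann scalar $12[(\dot H+H^2)^2+H^4]$, and the Big Crunch is a curvature singularity.

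For the proofs we use the conformal time $\eta$, with $dt=a\,d\eta$, and denote $d/d\eta$ by a prime. Put
\[
u=\sigma'=\dot a\,,\qquad v=u'\,,\qquad \lambda=\beta-3\kappa\,.
\]
Since $H=u/a$, $\dot H=(u'-u^2)/a^2$ and $\ddot H=(u''-4uu'+2u^3)/a^3$, the two equations become
\begin{align}
\kappa(2uu''-u'^2)+\lambda u^4+W-a^2u^2&=0\,,\label{c1}\\
2\kappa u'''+4\lambda u^2u'+W_\sigma-2a^2(u'+u^2)&=0\,.\label{c2}
\end{align}
A \emph{phase} is a maximal interval on which $u\ne0$. Within a phase we use three standard variables \cite{ruz,fhh,wada}: $r=|u|^{1/2}$ as a function of $\eta$, and $z=|u|^{3/2}$ and $y=|H|^{3/2}$ as functions of $\sigma$. For $\kappa\ne0$, Eq.~(\ref{c1}) is equivalent to each of
\begin{align}
4\kappa r''&=-\lambda r^5+a^2r-Wr^{-3}\,,\label{r}\\
\tfrac43\kappa z_{\sigma\sigma}&=-\lambda z+a^2z^{-1/3}-Wz^{-5/3}\,,\label{z}\\
4\kappa(y_{\sigma\sigma}+3y_\sigma)&=-\Phi\,,\qquad \Phi\equiv3\beta y-3y^{-1/3}+\epsilon y^{-5/3}\,.\label{y}
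\end{align}
Below, $C$ and $c$ are positive constants that may depend on the solution and may change from line to line. The inequality between arithmetic and geometric means gives
\begin{equation}
\Phi\ge\tfrac12(3\beta y+\epsilon y^{-5/3})\ge c(1+y)\qquad\text{whenever }\epsilon\ge3/\beta\,.\label{phi}
\end{equation}
By (A1) and (A2), $\epsilon$ has a positive lower bound on every interval $[\sigma_0,\sigma_s)$.

\subsection{The case $\kappa\le0$}

These cases were analysed in \cite{carlson}. We give short proofs under our hypotheses. At a zero of $u$, Eq.~(\ref{c1}) reads $\kappa v^2=W>0$. For $\kappa\le0$ this is impossible, so an expanding solution never stops expanding.

$\bullet$ The case $\kappa=0$

Here $3H^2(1-\beta H^2)=\epsilon$, so $\epsilon\le3/(4\beta)$, and $a$ is bounded by (A2). Since $H\ge\sqrt{\epsilon/3}\ge c$, the lifetime is finite. In the models of Sec.~3 with $\rho_r=0$, the solution ends at $H^2=1/(2\beta)$, where $\dot H=\epsilon_\sigma/[6(1-2\beta H^2)]$ diverges. With the choice of \cite{hbcp}, the Big Rip and the Big Freeze thus become sudden singularities.

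$\bullet$ The case $\kappa<0$

Let $I=\frac23|\kappa|z_\sigma^2+z^2+\frac32(a^2z^{2/3}+Wz^{-2/3})$. By (\ref{z}),
\[
I_\sigma=(\lambda+2)zz_\sigma+3a^2z^{2/3}+\tfrac32W_\sigma z^{-2/3}\le CI
\]
on each compact subinterval of $(-\infty,\sigma_s)$. Hence $z$, $1/z$ and $z_\sigma$ are bounded there, and the solution continues until $\sigma\to\sigma_s$. Its lifetime is $\int y^{-2/3}d\sigma$.

Suppose $a_s=\infty$. By (\ref{y}) and (\ref{phi}), $y_{\sigma\sigma}+3y_\sigma\ge c(1+y)$ for large $\sigma$. So $y_\sigma$ is eventually positive, and $\zeta=y_\sigma/y$ satisfies $\zeta_\sigma\ge c-3\zeta-\zeta^2$. Thus $\liminf\zeta>0$, $y$ grows exponentially, and the lifetime is finite.

Suppose $a_s<\infty$. The lower bound on $\epsilon$ gives $\Phi\ge y^{-2/3}-C$, and integration of (\ref{y}) gives $4|\kappa|(y_\sigma+3y)\ge t-C$. If $t\to\infty$, then $e^{3\sigma}y$ is eventually increasing, so $y$ is bounded below near $\sigma_s$. But then the lifetime is finite, a contradiction. This proves Theorem \ref{t1}(i).

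\subsection{The case $\kappa>0$}

Define
\begin{equation}
Q=2\kappa u''+\tfrac43\lambda u^3-2a^2u\,.
\end{equation}
Then (\ref{c2}) is the system
\begin{equation}
\sigma'=u,\quad u'=v,\quad 2\kappa v'=Q+2a^2u-\tfrac43\lambda u^3,\quad Q'=-W_\sigma-2a^2u^2,\label{sys}
\end{equation}
and (\ref{c1}) is the constraint
\begin{equation}
\kappa v^2+\tfrac13\lambda u^4=W+a^2u^2+Qu\,.\label{con}
\end{equation}
The difference of the two sides of (\ref{con}) is a first integral of (\ref{sys}).

At a zero of $u$ we have $\kappa v^2=W>0$, so each zero is a bounce or a turnaround. By (A1), \emph{$Q$ is strictly decreasing}. It is the charge associated with constant rescalings of $a$, a symmetry that the anomaly terms respect and that the Einstein term and $T_{\eff}$ break. A related energy balance, for the variable $|H|^{1/2}$, is used in \cite{hae,hae3}.

\subsubsection{Conformal anomaly near the Big Rip and the Big Freeze}

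\begin{lemma}\label{l1}
Suppose that $\sigma$ stays bounded towards the future end of a phase. Then $u$ stays bounded, and the phase ends after a finite conformal time. It ends at a regular zero of $u$, or with $\sigma\to\sigma_s<\infty$.
\end{lemma}

\begin{proof}
Here $a\le C$ and $W\ge c$, so (\ref{z}) gives $z_{\sigma\sigma}\le C(1+z)$. By Gronwall's inequality, $z$ is bounded.

By (\ref{r}), there is $r_*>0$ such that $r''\le-1$ whenever $r\le r_*$. Suppose the phase lasted for infinite $\eta$. Since $\int r^2d\eta=\int|d\sigma|<\infty$, there would be an instant with $r<r_*$ and $r'<0$. Then $r$ would vanish in finite time, a contradiction.

The monotone function $\sigma$ has a limit. If this limit is below $\sigma_s$, then $Q'$ is bounded, hence so is $v'$, and the solution extends. As the phase ends there, $u=0$.
\end{proof}

The next lemma is the turnaround result of \cite{carlson}, in the form that we need.

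\begin{lemma}\label{l2}
Every expanding phase ends in finite time, at a turnaround or with $a\to a_s<\infty$. If the classical singularity is strong, it ends at a turnaround.
\end{lemma}

\begin{proof}
Suppose $\sigma\to\infty$ within the phase. Then (\ref{y}) and (\ref{phi}) give $(y_\sigma+3y)_\sigma\le-c$ for large $\sigma$. So $y_\sigma\to-\infty$, which contradicts $y>0$. Hence $\sigma$ is bounded and Lemma \ref{l1} applies.

Suppose $\sigma\to\sigma_s<\infty$ and (\ref{strong}) holds. Then $y$ is bounded by Lemma \ref{l1}, so $(y_\sigma+3y)_\sigma\le-c\,\epsilon$ near $\sigma_s$. Integrating twice gives $y\to-\infty$, again a contradiction.
\end{proof}

\subsubsection{The contraction for $\beta\le3\kappa$}\label{s:low}

Now $\lambda\le0$, and (\ref{con}) shows that
\begin{equation}
\kappa v^2\ge W+Qu>0\qquad\text{whenever }Qu\ge0\,.\label{vnz}
\end{equation}

$\bullet$ The case $Q\le0$ at some instant

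Shortly afterwards $Q\le-q<0$, and this persists. In a contracting phase $v$ then has a fixed sign, by (\ref{vnz}). If $v>0$, then $|u|$ decreases with $\kappa v^2\ge q|u|$, so a bounce occurs in finite time.

By Lemma \ref{l2}, the solution therefore either reaches $a_s$ in finite time, or enters a contracting phase with $v<0$. In such a phase $\dot a=u$ is negative and decreasing. There is no further bounce, $a\to0$ by Lemma \ref{l1}, and the lifetime is finite.

This also proves Theorem \ref{t2}(i). Between a bounce and the next turnaround, $v$ vanishes at a point with $u>0$. There $Q<0$, by (\ref{vnz}). So the contraction that follows has $Q<0$ and $v<0$, and it is the last phase.

$\bullet$ The case $Q>0$ at all times

We have just seen that a bounce cannot then be followed by a turnaround. So either the solution reaches $a_s$ in finite time, as in Lemma \ref{l2}, or its last phase is a contraction. In that phase $a\to0$, by Lemma \ref{l1}. We examine the two possibilities in (A3).

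Let $\epsilon\to\infty$ as $a\to0$. Put $s=-\sigma$ and $\zeta=y_s/y$. For large $s$, Eqs.~(\ref{y}) and (\ref{phi}) give $\zeta_s\le3\zeta-\zeta^2-c$. If $\zeta<c/3$ at some such $s$, then $\zeta\to-\infty$ at a finite $s$. This is impossible, because $y$ is positive and smooth for all large $s$. Hence $\zeta\ge c/3$, and the lifetime $\int y^{-2/3}ds$ is finite.

Let $\epsilon$ be bounded as $a\to0$, and suppose that the lifetime $\int da/|u|$ is infinite. Then $\liminf|u|=0$. At a local maximum of $|u|$ we have $v=0$ and $uu''\le0$, so (\ref{c1}) gives $u^2\le W/a^2=a^2\epsilon/3$. This bound tends to zero, so $u\to0$. Since $Qu<0$, Eq.~(\ref{con}) then gives $v\to0$. Thus the solution belongs to the set
\begin{equation}
\mathcal N=\{\text{solutions with } a\to0,\ u\to0,\ v\to0 \text{ at their future end}\}.
\end{equation}

\subsubsection{The oscillating universe for $\beta>3\kappa$}\label{s:high}

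Now $\lambda>0$. Put $\nu=\sqrt{\lambda/(3\kappa)}$, and let $E=\kappa(v^2+\nu^2u^4)$ be the left side of (\ref{con}). Since $u$ and $v$ never vanish together, $E>0$. The Pr\"ufer-type angle
\[
\theta=\arg(v+i\nu u^2)\in[0,\pi]
\]
is therefore differentiable along the solution. It equals $0$ at bounces and $\pi$ at turnarounds. From (\ref{sys}),
\[
\theta'=\frac{\nu(2uv^2-u^2v')}{v^2+\nu^2u^4}=2\nu u-\frac{\nu u^2(Q+2a^2u)}{2E}\,.
\]
This gives our main identity:
\begin{equation}
S\equiv\sigma-\frac{\theta}{2\nu}\,,\qquad S'=\frac{u^2\,(Q+2a^2u)}{4E}\,.\label{S}
\end{equation}
The function $S$ differs from $\ln a$ by a bounded amount, and $S'$ does not contain the oscillating term $u$.

We need two estimates. First, (\ref{con}) implies
\begin{equation}
|u|\le C\big(W^{1/4}+a+|Q|^{1/3}\big),\label{ub}
\end{equation}
and the last term can be omitted when $Qu\le0$.

Second, fix an instant $\eta_0$, with values $\sigma_0$ and $Q_0$. For $\sigma\ge\sigma_0$ we have $1+a\le CW^{1/4}$, because $W$ and $\epsilon$ are bounded below. Since $Q\le Q_0$, it follows that
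\begin{equation}
u\le CW^{1/4}\qquad\text{for }\eta\ge\eta_0,\ \sigma\ge\sigma_0\,.\label{ub2}
\end{equation}
At those times $(W^{3/4})'=\frac34W^{-1/4}W_\sigma u\le CW_\sigma\le-CQ'$. At the other times $W\le W(\sigma_0)$. Therefore
\begin{equation}
W^{3/4}\le W(\sigma_0)^{3/4}+C(Q_0-Q)\qquad\text{for all }\eta\ge\eta_0\,.\label{wb}
\end{equation}

$\bullet$ The case $Q\le0$ at some instant

Choose $\eta_0$ with $Q_0=-q<0$. Then (\ref{wb}) becomes
\begin{equation}
W^{3/4}\le C|Q|\,.\label{wq}
\end{equation}

\emph{Step 1: the total increase of $S$ is finite.}
Let $\mathcal B$ be the set of times $\eta\ge\eta_0$ at which $S'>0$. On $\mathcal B$ we have $u>0$ and $|Q|<2a^2u$. If also $\sigma\ge\sigma_0$, then (\ref{wq}) and (\ref{ub2}) give $W^{3/4}\le Ca^2W^{1/4}$, that is, $\epsilon\le C$.

By (A2), $a$ and $W$ are therefore bounded on $\mathcal B$. So are $u$, by (\ref{ub}), and $|Q|<2a^2u$. Moreover $u>q/(2a^2)\ge c$ on $\mathcal B$. Using $E\ge\lambda u^4/3$, we find
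\[
S'\le\frac{3}{4\lambda u^3}\,2a^2u^2\le-CQ'\qquad\text{on }\mathcal B\,.
\]
Since $Q$ is monotone and is bounded on $\mathcal B$, we conclude that $\int_{\mathcal B}S'\,d\eta<\infty$.

\emph{Step 2: every contraction ends in a bounce.}
In a contracting phase put $x=-u$ and $s=-\sigma$. By (\ref{con}) and (\ref{S}),
\begin{equation}
\frac{dS}{ds}=-\varphi,\qquad\frac{d\theta}{ds}=-2\nu(1-\varphi),\qquad
\varphi=\frac{|Q|x+2a^2x^2}{4(W+|Q|x+a^2x^2)}\,.\label{ph}
\end{equation}
Note that $0<\varphi<1/2$. As $\theta\in[0,\pi]$, the variable $s$ can increase by at most $\pi/\nu$. By Lemma \ref{l1}, the phase ends in a bounce.

Together with Lemma \ref{l2}, this shows that the solution either reaches $a_s$ in finite time or has infinitely many turnarounds. Assume the latter. In the contraction that starts at the $n$th turnaround after $\eta_0$, $\theta$ goes from $\pi$ to $0$. Its length $\ell_n$ in $s$ thus satisfies
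\begin{equation}
\int(1-\varphi)\,ds=\frac{\pi}{2\nu}\,,\qquad\frac{\pi}{2\nu}<\ell_n<\frac\pi\nu\,.\label{len}
\end{equation}

\emph{Step 3: each contraction lowers $S$ by a fixed amount.}
Let $q_n$ and $W_n$ be the values of $|Q|$ and $W$ at the $n$th turnaround. Throughout the following contraction, $|Q|\ge q_n$ and $W\le W_n$. Put $x_n=(3q_n/2\lambda)^{1/3}$. By (\ref{con}),
\begin{equation}
\kappa v^2\ge q_nx/2\qquad\text{whenever }x\le x_n\,.\label{vb}
\end{equation}
So $x$ has no critical point with $x\le x_n$. For $0<\xi\le1$, the set $\{x\le\xi x_n\}$ therefore consists of an initial and a final interval, on each of which $x$ is monotone. Their total length in $s$ is at most
\begin{equation}
2\int_0^{\xi x_n}\frac{x\,dx}{\sqrt{q_nx/2\kappa}}=\frac{4\,\xi^{3/2}}{3\nu}\,.\label{small}
\end{equation}
Take $\xi=1$. By (\ref{len}), $x\ge x_n$ on an interval of length at least $(\frac\pi2-\frac43)/\nu>0$. On that interval, (\ref{wq}) gives
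\[
|Q|x\ge q_nx_n\ge c\,q_n^{4/3}\ge cW_n\ge cW,
\]
so $\varphi\ge c$, with $c$ independent of $n$. Hence every contraction lowers $S$ by at least some fixed $\delta>0$.

\emph{Step 4: the lifetime is finite.}
Call the interval between turnarounds $n$ and $n+1$ the $n$th cycle. By Steps 1 and 3, $S\le C-\delta n$ on it. Thus
\begin{equation}
a\le Ce^{-\delta n}\qquad\text{on the $n$th cycle.}\label{decay}
\end{equation}
By (\ref{len}) and (\ref{vb}), the conformal duration of the $n$th contraction is at most
\[
4\sqrt{\frac{2\kappa x_n}{q_n}}+\frac{\pi}{\nu x_n}=Cq_n^{-1/3}\le Cq^{-1/3}.
\]
In the expanding phases $u$ is bounded, by (\ref{ub}) and (\ref{decay}). So for large $n$ they have $Q+2a^2u\le-q/2$, and hence $v'\le-q/(4\kappa)$. At both ends of such a phase $|v|=\sqrt{W/\kappa}$. The expansion in the $n$th cycle therefore lasts a conformal time of at most
\begin{equation}
8\sqrt{\kappa W_{n+1}}\,/q\,.\label{exp}
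\end{equation}
The cycles thus have bounded conformal duration. By (\ref{decay}), the $n$th cycle lasts a proper time of at most $Ce^{-\delta n}$. Summing over $n$, we see that the bounces accumulate at a finite time $t_c$, with the bounds stated in Theorem \ref{t2}(ii).

\emph{Step 5: the limiting ratio.}
Suppose $W\to0$ as $a\to0$. By (\ref{exp}), the change of $\sigma$ during the $n$th expansion tends to zero.

Fix $0<\xi\le1$. On the part of the $n$th contraction where $x\ge\xi x_n$, we have
\[
\frac{W}{|Q|x}\le\frac{W_n}{\xi q_nx_n}\to0,\qquad \frac{a^2x}{|Q|}\le Ca^2\to0,
\]
where the second bound uses (\ref{ub}) and $|Q|\ge q$. So $\varphi\to1/4$ uniformly there. By (\ref{small}), the rest of the phase has length $O(\xi^{3/2})$. Letting $n\to\infty$ and then $\xi\to0$ in (\ref{len}), we obtain $\ell_n\to2\pi/(3\nu)$. This is (\ref{ratio}).

\medskip
$\bullet$ The case $Q>0$ at all times

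By (\ref{wb}), $W$ is bounded in the future, and by (A2) so is $a$. Then $u$, $v$ and $v'$ are bounded as well. If the solution ends at a finite $\eta$, then $\sigma$ has a finite limit, which must be $\sigma_s$. The lifetime is then finite. This cannot happen for a strong singularity, since there $W\to\infty$.

Suppose now that the solution exists for all large $\eta$. From $Q'\le-2a'^2$ and $Q>0$ we get
\begin{equation}
\int^\infty a^2u^2\,d\eta=\int^\infty a'^2\,d\eta<\infty\,.\label{l2int}
\end{equation}
Both $a''=a(v+u^2)$ and $a'''=a(v'+3uv+u^3)$ are bounded. By Barbalat's lemma, $a'\to0$ and then $a''\to0$. Hence $av=a''-ua'\to0$. Multiplying (\ref{con}) by $a^2$ gives
\[
a^2W=\kappa(av)^2+(\tfrac13\lambda u^2-a^2)a'^2-Qaa'\to0\,.
\]
Since $a^2W$ is a positive increasing function of $a$, we conclude that $a\to0$. So $S\to-\infty$.

If $Q$ had a positive limit, (\ref{S}) would give $S'\ge0$ at late times. Thus $Q\to0$, and by (\ref{con}) $E$ tends to $\lim_{a\to0}W$. If this limit were positive, then $S'\ge-Ca^2u^2$, and $S$ would be bounded below by (\ref{l2int}). Thus $W\to0$ and $E\to0$, and the solution belongs to $\mathcal N$.

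It remains to exclude such a solution when $\epsilon\to\infty$ as $a\to0$. At late times we would have $a\le W^{1/4}$. Fix a late time $\eta$, and put $U=C(W^{3/4}+Q)^{1/3}$, evaluated at $\eta$. By (\ref{ub}), $|u|\le U$ at all times from $\eta$ on at which $\sigma\le\sigma(\eta)$.

After the last passage through the level $\sigma(\eta)$, the function $W$ goes from its value at $\eta$ to zero, while $|W'|=W_\sigma|u|\le-UQ'$. Hence $W\le UQ$ at $\eta$. This implies $W^{3/4}\le CQ$, and so $|u|\le CQ^{1/3}$. Therefore
\[
2a^2|u|\le C\epsilon^{-1/2}W^{1/2}Q^{1/3}\le C\epsilon^{-1/2}Q<Q
\]
at all late times. By (\ref{S}), $S'\ge0$ eventually, which contradicts $S\to-\infty$.

\subsubsection{The exceptional solutions}

\begin{lemma}\label{l3}
The set $\mathcal N$ has measure zero.
\end{lemma}

\begin{proof}
The vector field (\ref{sys}) has zero divergence in $(\sigma,u,v,Q)$. The constraint (\ref{con}) defines a regular level set of a first integral, because $(u,v)\ne(0,0)$ on it. The flow on this set therefore preserves the Liouville measure $d\mu=d\sigma\,du\,dv/|u|$. Its flux through a surface of constant $\sigma$ is $du\,dv$. Where $u\ne0$, it has the same null sets as Lebesgue measure in $(a,H,\dot H)$.

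Let $\mathcal K$ be a compact part of the constraint set on which $u\neq0$. On $\mathcal K$, $Q$ is bounded and $Q'\le-c$. Since $Q$ is monotone, each orbit spends a conformal time of at most some constant $\tau$ in $\mathcal K$.

Fix $\xi>0$. Let $\mathcal K_n$ be the set of points of $\mathcal K\cap\mathcal N$ whose future orbit satisfies $|u|,|v|\le\xi$ whenever $\sigma\le-n$. These sets increase to $\mathcal K\cap\mathcal N$. For large $n$, every orbit through $\mathcal K_n$ meets the surface
\[
\{\sigma=-n,\ |u|\le\xi,\ |v|\le\xi\},
\]
whose total flux is at most $4\xi^2$. By invariance of $\mu$, we get $\mu(\mathcal K_n)\le4\xi^2\tau$. Letting $n\to\infty$ and then $\xi\to0$ gives $\mu(\mathcal K\cap\mathcal N)=0$. Countably many sets $\mathcal K$ cover the region $u\ne0$.
\end{proof}

Sections \ref{s:low} and \ref{s:high}, together with Lemmas \ref{l2} and \ref{l3}, prove Theorem \ref{t1}(ii) and Theorem \ref{t2}.

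We finish with Theorem \ref{t1}(iii). For $\kappa>0$, we have shown that a solution of infinite lifetime has $Q>0$ at all times. Time reversal maps solutions to solutions and changes the sign of $Q$. So a solution with an infinite past has $Q<0$ at all times, and the two properties are incompatible. For $\kappa\le0$, either the solution or its time reverse is expanding, and part (i) applies.

\subsection{Comments on the hypotheses}

\emph{Exceptional solutions can exist.} Let $\epsilon$ equal a constant $\epsilon_0<3/(4\beta)$ for small $a$. The contracting de Sitter solutions with $3H^2(1-\beta H^2)=\epsilon_0$ then have infinite lifetime. So ``measure zero'' in Theorem \ref{t1}(ii) cannot be replaced by ``empty'' in general. Exceptional solutions for constant $p/\rho$ are described in \cite{hae}.

\emph{The trace condition cannot be dropped.} Let $\kappa>0$. The periodic function $\sigma=\xi\cos\eta$ solves (\ref{c1}) and (\ref{c2}) if
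\[
W=\kappa(2\xi^2-\sigma^2)+e^{2\sigma}(\xi^2-\sigma^2)-\lambda(\xi^2-\sigma^2)^2\qquad\text{for }|\sigma|\le\xi\,.
\]
For small $\xi$ this $W$ is positive, and it can be extended so as to satisfy every hypothesis except $T_{\eff}\ge0$. The resulting universe is eternal.

\emph{Condition (A2) cannot be dropped.} Pure radiation satisfies (A1) and (A3), and admits the nonsingular bounce of \cite{anderson} when $\beta>3\kappa>0$.

\emph{Condition (\ref{strong}) is sharp.} Let $\kappa>0$, and suppose that the integral converges. While $1\le y\le3$, Eq.~(\ref{y}) gives $|(e^{3\sigma}y_\sigma)_\sigma|\le C(1+\epsilon)$ near $\sigma_s$. Data near $y=2$, $y_\sigma=0$, given close enough to $\sigma_s$, therefore keep $|y-2|<1$ up to $\sigma_s$. An open set of solutions thus reaches $a_s$ with bounded $H$, which is the softening found in \cite{carlson}. In the models of Sec.~3, all solutions turn around if and only if $\alpha\ge1/2$.

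\section{Conclusion}

We have determined the fate of flat universes in $R+2g(T)$ gravity with the complete conformal anomaly, under the hypotheses (A1)--(A3). For a Big Rip, a Little Rip, or a Big Freeze with $\alpha\ge1/2$, there are four outcomes:
\begin{itemize}
\item For $\kappa<0$, the expansion reaches $a_s$ in finite time.
\item For $\kappa=0$, the solution ends in finite time at bounded density.
\item For $\kappa>0$ and $\beta\le3\kappa$, almost every solution ends in a Big Crunch after at most one bounce.
\item For $\kappa>0$ and $\beta>3\kappa$, almost every solution ends in a Big Crunch after infinitely many bounces, which take a finite total time.
\end{itemize}
In the last two cases, any radiation or separately conserved dust turns ``almost every'' into ``every''.

The last outcome shows that the oscillating universe of \cite{hae} has a finite future. As an example, the electromagnetic field has $\beta/\kappa=62/12$ in the scheme of \cite{hae2}. For a phantom fluid with constant $p/\rho$, Eq.~(\ref{ratio}) then says that each cycle eventually multiplies the scale factor by $\exp(-2\pi\sqrt{2/13})\approx0.085$, whatever the value of $p/\rho$.

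The avoidance proposed in \cite{hbcp} is thus a change in the type of the singularity. No function $g$ within our hypotheses removes it, except on a set of solutions of measure zero.

These theorems concern exact solutions of the semiclassical equations, which are not expected to be reliable at Planck curvature. They do not cover spatial curvature or anisotropy, nor sudden singularities with $p_{\eff}\to+\infty$, which violate (A1). It would be interesting to know whether the functions $Q$ and $S$ have analogues in those settings.

\end{document}
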